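\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times,fullpage,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1: #2.}\ }

\theoremstyle{plain}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{thm}[lem]{\sc Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{\sc Definition}
\newtheorem{qn}[lem]{\sc Question}

\title{A Dirichlet theorem for Fano varieties and minimal log discrepancies of cones}
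\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Dirichlet's approximation theorem for log Fano
pairs, with a constant that does not depend on the singularities. We
apply it to graded klt singularities, of any dimension, whose minimal
log discrepancy is computed by the grading. For these we obtain
Shokurov's index conjecture and a gap below every positive rational
number. In the K-semistable case we obtain the ascending chain
condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article proves a gap theorem and an index bound for minimal log
discrepancies (mlds) of graded klt singularities. Both hold in every
dimension, provided that the mld is computed by the grading. We assume
no bound on the multiplicity, on the local volume, or on the
singularities of the base of the cone.
\smallskip

We came to this question from the article of Cao and P\u aun \cite{CP},
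which gives an analytic treatment of a central step in the proof of
abundance announced in \cite{OAI1}. After abundance, the principal open
problem of the minimal model program is the termination of arbitrary
sequences of flips. Shokurov \cite{Sho} reduced it to two conjectures
on mlds: lower semicontinuity, recently proved by Landi \cite{Lan}, and
the ascending chain condition (ACC). Termination is known when the
boundary is big \cite{Has}. We do not prove the ACC in general, and no
new case of termination follows from our results. They concern one of
the main difficulties in the ACC, namely singularities that lie in no
bounded family.
\smallskip

Let $R=\bigoplus_{j\geq0}R_j$ be a finitely generated normal graded
domain with $R_0=\bbC$, whose degrees have greatest common divisor one.
Set $X=\Spec R$, and let $B\geq0$ be a $\bbC^*$-invariant
$\bbQ$-divisor such that $(X,B)$ is klt. We call $(X,B)$ a \emph{cone}.
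The grading defines a divisorial valuation $v$ centred at the vertex
$o$. The cone is called \emph{minimal} if
\[
A_{X,B}(v)=\mld_o(X,B),
\]
where $A_{X,B}$ denotes the log discrepancy.

\begin{thm}\label{gap}
Let $n\geq2$ and $\ell\geq1$ be integers, and let $a>0$ be rational.
There exist $\delta>0$ and an integer $I\geq1$ with the following
property. If $(X,B)$ is an $n$-dimensional minimal cone, $\ell B$ is
integral, and
\[
a-\delta<\mld_o(X,B)\leq a,
\]
then $\mld_o(X,B)=a$ and $I(K_X+B)$ is Cartier.
\end{thm}

The last assertion is Shokurov's index conjecture for minimal cones.
The first says that their mlds cannot increase strictly to a rational
limit; for $a=1$ and $B=0$ this is the gap conjecture. The theorem does
not exclude irrational limits. We exclude them under a condition on the
base $S=\Proj R$, which carries a natural log Fano structure
$(S,\Delta_S)$; see Lemma~\ref{cone}. Recall that $\alpha(S,\Delta_S)$
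is the infimum of the log canonical thresholds of the effective
divisors $D\sim_\bbQ-(K_S+\Delta_S)$.

\begin{thm}\label{acc}
Let $n\geq2$ and $\ell\geq1$ be integers, and let $a_0,\alpha_0>0$.
There is an integer $I\geq1$ such that $I(K_X+B)$ is Cartier for every
$n$-dimensional minimal cone with $\ell B$ integral,
$\mld_o(X,B)\geq a_0$ and $\alpha(S,\Delta_S)\geq\alpha_0$.
\end{thm}

If $(S,\Delta_S)$ is K-semistable, then $\alpha(S,\Delta_S)\geq1/n$ by
\cite{FO,BJ}. Moreover $\mld_o(X,B)\leq n$ by \cite{Lan}. Hence, for
fixed $n$ and $\ell$, \emph{the mlds of minimal cones with K-semistable
base can accumulate only at zero}. In particular, they satisfy the ACC.
\smallskip

Every toric singularity with a torus-fixed point is a minimal cone for
a suitable grading. In the toric case the ACC is due to Borisov
\cite{Bor} and Ambro \cite{Amb}, and is closely tied to Lawrence's
theorem on closed subgroups of a real torus \cite{Law}. For the cone
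over an ample Cartier divisor, $A_{X,B}(v)$ is governed by the ACC for
Fano indices \cite{HMX}. Han, Liu and Shokurov \cite{HLS} treat
singularities with a plt blow-up whose exceptional divisor has bounded
singularities, and Moraga \cite{Mor} treats small mlds in regularity
one. The gap conjecture for threefolds is due to Jiang \cite{Jia}, and
the index conjecture for quotient singularities to Nakamura and Shibata
\cite{NS}. Xu and Zhuang \cite{XZ} proved that K-semistable cones with
volume bounded below form a bounded family. Our cones need not be
bounded in any of these senses. For instance, the threefolds
$xy=z^k+t^k$ with weights $(i,k-i,1,1)$ are minimal cones of mld two,
and their local volumes tend to zero.
\medskip

\noindent
The proofs rest on the following result, which takes the place of the
geometry of numbers used in the toric case.

\begin{thm}\label{dirichlet}
For every $d\geq1$ and $\ep>0$ there is an integer $m(d,\ep)$ with the
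following property. Let $V$ be a normal projective variety of dimension
at most $d$, and let $\Delta$ be a $\bbQ$-divisor such that
\begin{enumerate}[\rm (1)]
\item $(V,\Delta)$ is sub-klt and $-(K_V+\Delta)$ is nef and big;
\item every rational function whose poles lie in the support of the
negative part of $\Delta$ is constant.
\end{enumerate}
Let $\gamma$ be an automorphism of $(V,\Delta)$ of finite order. Then
there are an integer $1\leq\mu\leq m(d,\ep)$ and a valuation
$w=c\cdot\ord_F$, with $c\in\bbQ_{\geq0}$ and $F$ a prime divisor over
$V$, such that $A_{V,\Delta}(w)<\ep$ and
\begin{equation}\label{cong}
w(f)\equiv\mu\beta\pmod\bbZ
\qquad\text{whenever } f\neq0 \text{ and }
\gamma^*f=e^{2\pi i\beta}f.
\end{equation}
\end{thm}

Condition (2) is automatic if $\Delta\geq0$. For a diagonal
automorphism of $\bbP^d$, the theorem says that a bounded power of
$\gamma$ is close to the identity, which is Dirichlet's theorem. The
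closest earlier statement is \cite[Theorem~3.1]{OAI2}, recalled in
\cite[Theorem~4.1]{HW}. It produces, on a Gorenstein klt germ, a
valuation satisfying \eqref{cong} whose log discrepancy is
\emph{bounded}. We need it to be \emph{small}. We use the classical
device of twisting a constant family by $\gamma$, together with
Birkar's bound for the multiplicities of Fano fibrations \cite{Bir23}.
\smallskip

Here is the idea of Theorem~\ref{gap}. On the index one cover, the
congruence \eqref{cong} prescribes the log discrepancy modulo $\bbZ$.
If $w$ has small log discrepancy on the base, then $v+w$ is a
competitor of $v$, and we try to prescribe a slightly smaller value for
it. The obstacle is that the cover is ramified along $v$, by an amount
$\eta$ proportional to $a-A_{X,B}(v)$. We remove this obstacle by
adjoining to the ring one variable of degree $\eta$. This is possible
when the mld lies below $a$, but not when it lies above, and that is
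why the gap is one-sided.
\smallskip

\noindent\textbf{Organization of the article.}
Section~\ref{prelim} collects facts on cones and on varieties of Fano
type. In Section~\ref{smallI} we find divisors of bounded multiplicity
that almost compute the log canonical threshold of a fibre.
Theorem~\ref{dirichlet} is deduced in Section~\ref{smallII}, and
Theorems~\ref{gap} and~\ref{acc} are proved in Section~\ref{mlds}.
The appendix contains a construction of birational models.
\smallskip

\noindent\textbf{AI disclosure.}
The arguments and the text were produced by Claude, an AI system. They
have not been checked by a human referee.

\section{Preliminaries}\label{prelim}

We work over $\bbC$, and all divisors have rational coefficients.

\subsection{Valuations}
By a \emph{valuation} of a function field we always mean
$w=c\cdot\ord_F$, where $F$ is a prime divisor on some normal model and
$c\in\bbQ_{\geq0}$. It is \emph{integral} if it is $\bbZ$-valued, that
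is, if $c\in\bbZ$. This class is stable under restriction to subfields
and under finite extensions. Log discrepancies are extended by
$A(c\cdot\ord_F)=cA(F)$. With this convention they are preserved by
finite crepant morphisms.

If $w$ is a valuation of $\bbC(V)(x)$ with a centre on
$V\times\bbA^1$, then
\begin{equation}\label{product}
A_{V\times\bbA^1,\Delta\times\bbA^1}(w)\geq
A_{V,\Delta}(w|_{\bbC(V)})+w(x).
\end{equation}
Indeed, we may assume that $V$ is smooth and that
$w|_{\bbC(V)}=c\cdot\ord_D$ for a smooth divisor $D\subset V$. The
centre of $w$ dominates $D$, or $V$ if $c=0$, so only the coefficient
of $D$ in $\Delta$ matters. The inequality then expresses that
$D\times\bbA^1+(x=0)$ is log canonical.

\subsection{Cones}
For auxiliary cones we allow nonnegative rational degrees. Let $(X,B)$
be a cone, and write $\bbC(X)=\bbC(S)(z)$, where $z$ is homogeneous of
least positive degree $e$. A multiple $N(K_X+B)$ has a homogeneous
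generator $\Omega$. The formula $A_{X,B}(F)=1+\ord_F(\Omega)/N$ extends
the log discrepancy to valuations without a centre on $X$.

A valuation is \emph{homogeneous} if $w(\sum f_j)=\min w(f_j)$ whenever
the $f_j$ are homogeneous of distinct degrees. Giving such a valuation
amounts to giving a valuation of $\bbC(S)$ and an arbitrary rational
number $w(z)$. Every valuation agrees on homogeneous elements with a
unique homogeneous one, its \emph{homogenization}. The valuation $v$ is
the homogeneous one with $v(f)=\deg f$. For $w$ homogeneous and
$t\in\bbQ$, we write $w+tv$ for the homogeneous valuation with values
$w(f)+t\deg f$. Finally, set
\[
s(w):=\min\frac{w(f)}{\deg f},
\]
where $f$ runs over the nonzero homogeneous elements of $R$ of positive
degree. Then $w$ has a centre on $X$ if and only if $s(w)\geq0$, and
this centre is $o$ if and only if $s(w)>0$.

\begin{lem}\label{cone}
Put $a=A_{X,B}(v)$. There is a divisor $\Delta_S\geq0$ such that
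$(S,\Delta_S)$ is klt, $-(K_S+\Delta_S)$ is ample, and the function
$c(w):=A_{S,\Delta_S}(w|_{\bbC(S)})$ satisfies
\begin{equation}\label{split}
A_{X,B}(w)\geq c(w)+a\,s(w),
\end{equation}
with equality if $w$ is homogeneous. Moreover, for every nonzero
homogeneous $f\in R$ of positive degree,
\begin{equation}\label{alpha}
\frac{w(f)}{\deg f}\leq s(w)+\frac{c(w)}{a\,\alpha(S,\Delta_S)}.
\end{equation}
\end{lem}

\begin{proof}
By \cite{Dem}, $R=\bigoplus_jH^0(S,\lfloor jL\rfloor)z^j$ for an ample
$\bbQ$-divisor $L$. For $f=gz^j\in R$ we have
\begin{equation}\label{dem}
w(f)=w(\Div g+jL)+j\bigl(w(z)-w(L)\bigr),
\end{equation}
so that $s(w)=(w(z)-w(L))/e$. Write
$\Omega=z^{b}(dz/z)^{\otimes N}\otimes\omega$, where $\omega$ is a
rational $N$-canonical form on $S$. Applying \eqref{product} with
$x=z^{\pm1}$ gives
\[
A_{X,B}(w)\geq A_{S,-\Div(\omega)/N}(w|_{\bbC(S)})+\tfrac bN\,w(z).
\]
Equality holds for homogeneous $w$, which is monomial in $z^{\pm1}$ and
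a local equation of a divisor over $S$. Taking $w=v$ shows that
$b/N=a/e$. Thus \eqref{split} holds with
$\Delta_S:=-\Div(\omega)/N-(a/e)L$, and
$-(K_S+\Delta_S)\sim_\bbQ(a/e)L$.

Let $D$ be a prime divisor over $S$, and let $w$ be the homogeneous
extension of $\ord_D$ with $s(w)=0$. Then
$A_{S,\Delta_S}(D)=A_{X,B}(w)>0$. If $D\subset S$, the centre of $w$ is
a prime divisor $D'\subset X$, and $w=\frac1k\ord_{D'}$ for some
integer $k\geq1$. Hence $A_{S,\Delta_S}(D)\leq1$, and
$\Delta_S\geq0$. Finally, \eqref{alpha} follows from \eqref{dem},
because $\frac a{je}(\Div g+jL)$ is effective and $\bbQ$-linearly
equivalent to $-(K_S+\Delta_S)$.
\end{proof}

\noindent We will use the index one cover in the following form.

\begin{lem}\label{cover}
Let $(X,B)$ be a cone with $e=1$. Let $q\geq1$ be an integer such that
$qB$ is integral, and let $r$ be the Cartier index of $q(K_X+B)$. There
are a cone $(\wt X=\Spec\wt R,\wt B)$ with degrees in $\frac1r\bbZ$,
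and a graded crepant cyclic cover $\wt X\to X$ of degree $r$, such that
$\bbC(\wt X)=\bbC(X)(\theta)$ with $\theta$ homogeneous and
$\theta^r\in\bbC(X)$. Every valuation $w$ of $\bbC(\wt X)$ which is
integral on $\bbC(X)$ satisfies
\begin{equation}\label{residue}
w(\theta)\equiv q\,A_{X,B}(w|_{\bbC(X)})\pmod\bbZ.
\end{equation}
We are free to change $\deg\theta$ by any integer.
\end{lem}

\begin{proof}
Choose a homogeneous rational $q$-canonical form $\omega$, and put
$D=\Div(\omega)+qB$. An invariant divisor that is Cartier at $o$ is the
divisor of a homogeneous function, so $rD=\Div(\varphi)$ with $\varphi$
homogeneous. Let $\wt X$ be the normalization of $X$ in
$\bbC(X)(\theta)$, where $\theta^r=1/\varphi$. The cover has degree $r$
by the minimality of $r$, and it is \'etale in codimension one. For a
prime divisor $F$ we have $qA_{X,B}(F)=q+\ord_F(\omega)-\ord_F(\varphi)/r$,
which gives \eqref{residue}. We may multiply $\theta$ by any power of
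$z$.
\end{proof}

\subsection{Varieties of Fano type}
Recall that $W$ is of Fano type over $U$ if $-(K_W+\Gamma)$ is ample
over $U$ for some klt pair $(W,\Gamma)$. We use the following standard
facts; see \cite{BCHM}, \cite[Section~4]{BZ} and
\cite[Section~2]{Bir19}.
\begin{enumerate}[\rm (i)]
\item If $W$ is $\bbQ$-factorial and of Fano type over $U$, one can run
a terminating MMP over $U$ for any divisor, and the result is of Fano
type over $U$.
\item Let $(W,\Gamma+M)$ be generalized klt, with
$K_W+\Gamma+M\sim_\bbQ0$ over $U$ and $-K_W$ big over $U$. Then $W$ is
of Fano type over $U$. Only finitely many exceptional divisors have log
discrepancy less than one. Any set of them is the set of exceptional
divisors of a $\bbQ$-factorial modification of $W$ that is of Fano type
over $U$.
\item If $W\to Z\to U$ are contractions and $W$ is of Fano type over
$U$, then so is $Z$ after shrinking $U$.
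\end{enumerate}

\begin{defn}
A function $A$ on the valuations of a function field $K$ is
\emph{admissible} if $A=A_{V,\Delta}$, where $V$ is a smooth projective
model of $K$, $\Delta$ is a divisor of arbitrary sign, and
$-(K_V+\Delta)$ is nef.

Let $k\subset K$ be a subfield. A prime divisor is \emph{horizontal} if
its valuation is trivial on $k$. We say that $A$ is \emph{of Fano type
over $k$} if $A(F)>0$ for all horizontal $F$, and if $k\subset K$ is
induced by a contraction $W\to U$ such that $W$ is of Fano type over
$U$ and $A(D)\leq1$ for every horizontal prime divisor $D\subset W$.
\end{defn}

In this situation, let $P$ be a prime divisor of $k$. A prime divisor
$F$ of $K$ \emph{lies over $P$ with multiplicity $\mu_F$} if
$\ord_F|_k=\mu_F\ord_P$ with $\mu_F\geq1$. Set
\[
A_k(P):=\min_{F\text{ over }P}\frac{A(F)}{\mu_F}.
\]
This is a log canonical threshold over the generic point of $P$, and
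the minimum is attained on any log resolution. The numbers $1-A_k(P)$
are the coefficients of the discriminant of the generalized
Calabi--Yau structure defined by $A$, whose nef part is
$-(K_V+\Delta)$. Filipazzi's canonical bundle formula says that the
corresponding moduli b-divisor is $\bbQ$-Cartier and b-nef. In our
terms it reads as follows.

\begin{thm}[\cite{Fil}]\label{cbf}
If $A$ is admissible and of Fano type over $k$, then $A_k$ is
admissible.
\end{thm}

\noindent The deepest result that we use is due to Birkar.

\begin{thm}[{\cite[Corollary~1.3]{Bir23}}]\label{birkar}
Given $d$ and $\ep>0$, there is an integer $l(d,\ep)$ with the
following property. Let $f:W\to U$ be a contraction onto a smooth
variety, of relative dimension at most $d$, such that $W$ is $\ep$-lc
and $-K_W$ is ample over $U$. Let $P\subset U$ be a prime divisor. Then
every component of $f^*P$ dominating $P$ has coefficient at most
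$l(d,\ep)$.
\end{thm}

It is stated in \cite{Bir23} for a curve $U$. The version above follows
by restricting to a general complete intersection curve in $U$.
Finally, we need a way of producing models of Fano type. The proof of
the next lemma is in the appendix.

\begin{lem}\label{model}
Let $f:V\to U$ be a contraction of smooth varieties. Let $\Delta$ and
$N\geq0$ be divisors such that $\Delta+N$ is effective, has simple
normal crossings, and has coefficients less than one. Assume that
\begin{enumerate}[\rm (1)]
\item $-(K_V+\Delta)$ is nef over $U$;
\item $-K_V+cN$ is big over $U$ for some $c>0$;
\item $f_*\cO_V(\lfloor jN\rfloor)=\cO_U$ for every $j\geq0$.
\end{enumerate}
Then there is a birational contraction $V\dashrightarrow W$ over $U$
that contracts exactly the components of $N$, with $W$
$\bbQ$-factorial and of Fano type over $U$.
\end{lem}

\section{Valuations of small discrepancy, I}\label{smallI}

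The following statement has no hypothesis on the size of the
singularities. In exchange, the threshold is computed only up to an
error $\ep$.

\begin{thm}\label{mult}
For every $d\geq1$ and $\ep>0$ there is an integer $m(d,\ep)$ with the
following property. Let $A$ be admissible on $K$ and of Fano type over
$k$, where $K/k$ has transcendence degree at most $d$. Over every prime
divisor $P$ of $k$ there lies a prime divisor $F$ such that
\[
\mu_F\leq m(d,\ep),\qquad A(F)<\mu_FA_k(P)+\ep.
\]
\end{thm}

\begin{proof}
We may assume that $\ep<1$ and $K\neq k$. We argue by induction on $d$.
Put $\lambda=A_k(P)$.

\step{1}{A model near $P$}
Let $W_\eta$ be the generic fibre of a model as in the definition. We
may take it $\bbQ$-factorial. Choose a morphism $f:V\to Z$ of smooth
projective models of $K$ and $k$ such that $P\subset Z$,
$A=A_{V,\Delta}$, and the generic fibre of $f$ dominates $W_\eta$. We
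arrange that $\Delta$, $f^*P$ and the horizontal divisors exceptional
over $W_\eta$ together have simple normal crossings. We restrict to a
small affine neighbourhood $U$ of the generic point of $P$, so that $P$
is principal and all vertical components of $\Delta$ and of $f^*P$
dominate $P$. We will shrink $U$ further without comment.

Some component $F_0$ of $f^*P$ satisfies $A(F_0)=\lambda\mu_{F_0}$.
Choose a rational $\tau>0$ with $\tau\mu_{F_0}<\ep$, and set
\[
\Delta':=\Delta+(\lambda-\tau)f^*P,\qquad A':=A_{V,\Delta'}.
\]
The pair $(V,\Delta')$ is sub-klt and $A'(F_0)<\ep$. Since
$A'(F)\geq A(F)-\lambda\mu_F$ for $F$ over $P$, any divisor over $P$
with $A'(F)<\ep$ satisfies the second required inequality.

Choose $N\geq0$ such that $\Delta'+N$ has coefficients in $[0,1)$, and
whose components are exactly the horizontal divisors exceptional over
$W_\eta$ and the vertical divisors with negative coefficient in
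$\Delta'$. For $c\gg0$, the divisor $-K_V+cN$ dominates the pullback of
$-K_{W_\eta}$ on the generic fibre, so it is big over $U$. A function
with poles only along $N$ is regular on $W_\eta$, hence belongs to $k$.
It has no pole along $P$, because $F_0$ is not a component of $N$, and
so it is regular on $U$.

Lemma~\ref{model} now gives a $\bbQ$-factorial model $W_0$ of Fano type
over $U$ on which $F_0$ appears. The function $A'$ is the log
discrepancy of a generalized klt pair on $W_0$, with effective boundary
and with log canonical class trivial over $U$.

\step{2}{An $\ep$-lc model}
Using (ii), let $W_1\to W_0$ extract all exceptional divisors with
$A'<\ep$. Let $N_1$ be the sum of the prime divisors on $W_1$ that lie
over $P$ and satisfy $A'\geq\ep$. Run an $N_1$-MMP over $U$, with
result $W_2$. Only components of $N_1$ can be contracted, so $F_0$
survives. The transform of $N_1$ is nef over $U$, is supported over
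$P$, and does not contain $F_0$. By Zariski's lemma it is zero.

Thus every prime divisor on $W_2$ lying over $P$ has $A'<\ep$, whereas
every exceptional divisor over $W_2$ has $A'\geq\ep$. Since $W_2$ is
$\bbQ$-factorial and the boundary is effective, the negativity lemma
gives $A_{W_2,0}\geq A'$. Hence $W_2$ is $\ep$-lc.

\step{3}{A Mori fibre space}
Run a $K_{W_2}$-MMP over $U$. As $-K_{W_2}$ is big over $U$, it ends
with a Mori fibre space $W_3\to Z_1$, and $W_3$ is $\ep$-lc.

Suppose that $\dim Z_1=\dim U$, which is always so when $d=1$. Then
$Z_1=U$ after shrinking. Every prime divisor on $W_3$ over $P$ has
$A'<\ep$, and its multiplicity is at most $l(d,\ep)$ by
Theorem~\ref{birkar}. This settles the first case.

\step{4}{Induction}
Otherwise $k_1:=\bbC(Z_1)$ is an intermediate field, and both $K/k_1$
and $k_1/k$ have transcendence degree at most $d-1$. The contraction
$W_3\to Z_1$ shows that $A$ is of Fano type over $k_1$. By
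Theorem~\ref{cbf}, $A_1:=A_{k_1}$ is admissible.

The function $A_1$ is of Fano type over $k$. Indeed, $Z_1$ is of Fano
type over $U$ by (iii), and $A_1$ is positive on horizontal divisors
because $A$ is. A horizontal prime divisor $G\subset Z_1$ is dominated
by a horizontal prime divisor $D\subset W_3$, so that
$A_1(G)\leq A(D)\leq1$. Also $(A_1)_k(P)=\lambda$, directly from the
definitions.

Put $m_2=m(d-1,\ep/2)$ and $m_1=m(d-1,\ep/(2m_2))$. By induction, there
is a divisor $G$ of $k_1$ over $P$, of multiplicity $\mu_1\leq m_1$,
with $A_1(G)<\mu_1\lambda+\ep/(2m_2)$. By induction again, there is a
divisor $F$ of $K$ over $G$, of multiplicity $\mu_2\leq m_2$, with
\[
A(F)<\mu_2A_1(G)+\frac\ep2<\mu_1\mu_2\lambda+\ep.
\]
The theorem follows, with $m(d,\ep)=\max\{l(d,\ep),m_1m_2\}$.
\end{proof}

\section{Valuations of small discrepancy, II}\label{smallII}

\begin{proof}[Proof of Theorem~\ref{dirichlet}]
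The constant is that of Theorem~\ref{mult}. Both hypotheses pass to the
crepant pullback on a $\gamma$-equivariant log resolution. We may
therefore assume that $V$ is smooth and that
$\Delta=\Delta^+-\Delta^-$ has simple normal crossings.

\step{1}{The twisted family}
Let $r$ be the order of $\gamma$. Extend $\gamma$ to $V\times\bbP^1$ by
$\gamma^*y=e^{2\pi i/r}y$, where $y$ is the coordinate on $\bbP^1$. Set
\[
K:=\bbC(V)(y)^{\gamma},\qquad t:=y^r,\qquad k:=\bbC(t).
\]
The sub-pair
$(V\times\bbP^1,\ \Delta\times\bbP^1+V\times\{0,\infty\})$
is invariant, and its anti-log canonical divisor is nef. It descends
crepantly to the quotient, and so defines an admissible function $A$ on
$K$.

Over $U=\{t\neq0,\infty\}$ the quotient is a smooth family $V_U\to U$,
which becomes trivial after an \'etale base change. We apply
Lemma~\ref{model} to it, with $N$ induced by $\Delta^-$. Condition (2)
of that lemma holds because $-K_V+\Delta^-=-(K_V+\Delta)+\Delta^+$ is
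big. Condition (3) follows from our hypothesis (2) by flat base change.
The resulting model contains no divisor with $A>1$. Hence $A$ is of
Fano type over $k$.

\step{2}{The valuation}
Let $P=(t=0)$. The sub-pair above is sub-lc, and $V\times\{0\}$ has log
discrepancy zero, so $A_k(P)=0$. Theorem~\ref{mult} provides $F$ over
$P$, of multiplicity $\mu\leq m(d,\ep)$, with $A(F)<\ep$. Extend
$\ord_F$ to a valuation $\widehat w$ of $\bbC(V)(y)$, and let $w$ be
its restriction to $\bbC(V)$. By \eqref{product},
\[
A_{V,\Delta}(w)\leq A(F)<\ep.
\]
If $\gamma^*f=e^{2\pi i\beta}f$, then $r\beta\in\bbZ$ and
$fy^{-r\beta}\in K$. Since $\widehat w(y)=\mu/r$, it follows that
$w(f)-\mu\beta\in\bbZ$.
\end{proof}

\section{Minimal log discrepancies of cones}\label{mlds}

\noindent
We use minimality only in the following form: every integral valuation
$w$ centred at $o$ satisfies $A_{X,B}(w)\geq A_{X,B}(v)$.

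\begin{proof}[Proof of Theorem~\ref{gap}]
Fix a positive multiple $q$ of $\ell$ such that $qa\in\bbZ$, and set
\[
\ep:=\frac1{2(q+1)},\qquad m:=m(n,\ep),\qquad \delta:=\frac1{4mq}.
\]
Let $(X,B)$ be as in the statement. Write $a'=A_{X,B}(v)$ and
$\eta=q(a-a')$, so that
\begin{equation}\label{eta}
0\leq\eta<\frac1{4m}.
\end{equation}

\step{1}{One more variable}
Let $r$, $\wt R$ and $\theta$ be given by Lemma~\ref{cover}. By
\eqref{residue}, $\deg\theta\equiv qa'\equiv-\eta$ modulo $\bbZ$. Hence
$\eta\in\frac1r\bbZ$, and we may assume that
\[
\deg\theta=-\eta.
\]
If $\eta>0$, consider the cone
\[
C:=\Spec\wt R[x]=\wt X\times\bbA^1,\qquad \deg x=\eta,
\]
with boundary $\wt B\times\bbA^1$. If $\eta=0$, set $C:=\wt X$. We
write $A_C$ for the log discrepancy of this pair, and still write $v$
for its grading valuation. Its base $(T,\Delta_T)$ is a klt log Fano
pair of dimension at most $n$, by Lemma~\ref{cone}.

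\step{2}{Choice of the automorphism}
Put $h:=\eta+1/r$. Let $\gamma$ be the automorphism of $C$ that fixes
$\bbC(X)$ and $x$ and satisfies $\gamma^*\theta=e^{-2\pi ih}\theta$. It
preserves the grading and $A_C$, so it acts on $(T,\Delta_T)$.
Theorem~\ref{dirichlet} gives $1\leq\mu\leq m$ and a valuation of
$\bbC(T)$ of log discrepancy less than $\ep$ satisfying \eqref{cong}.

Write $\bbC(C)=\bbC(T)(z)$, where $z$ is homogeneous of least positive
degree. We can choose $z$ with $\gamma^*z=e^{2\pi i\beta_0}z$. Let $w$
be the homogeneous extension of our valuation with $w(z)=\mu\beta_0$.
Then \eqref{cong} holds for every homogeneous eigenfunction in
$\bbC(C)$. In particular,
\begin{equation}\label{values}
w\text{ is integral on }\bbC(X),\qquad w(x)\in\bbZ,\qquad
w(\theta)\equiv-\mu h\pmod\bbZ.
\end{equation}

\step{3}{The competing valuation}
Let $s=s(w)$, computed on $C$, and put $u:=w-sv$. Then $u$ has a centre
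on $C$, and $A_C(u)<\ep$ by Lemma~\ref{cone}. Set $y:=u(x)\geq0$, or
$y:=0$ if $\eta=0$. By \eqref{product},
\begin{equation}\label{cheap}
A_{X,B}(u|_{\bbC(X)})+y<\ep.
\end{equation}
Consider
\[
w_1:=w-(\lceil s\rceil-1)v=u+\sigma v,\qquad
\sigma:=s+1-\lceil s\rceil\in(0,1].
\]
Its restriction to $\bbC(X)$ is integral by \eqref{values}, and is
centred at $o$ because $\sigma>0$. By Lemma~\ref{cone}, its log
discrepancy is $A_{X,B}(u|_{\bbC(X)})+\sigma a'$. The minimality of the
cone and \eqref{cheap} therefore give
\begin{equation}\label{rho}
0\leq\rho<\ep,\qquad\text{where }
\rho:=A_{X,B}(w_1|_{\bbC(X)})-a'.
\end{equation}

\step{4}{The congruence}
Applying \eqref{residue} to $w_1$ and to $v$, we obtain
\[
q\rho\equiv w_1(\theta)-v(\theta)=w(\theta)+\lceil s\rceil\eta
\equiv-\mu h+\lceil s\rceil\eta\pmod\bbZ.
\]
Moreover $y\equiv-s\eta$ modulo $\bbZ$, by \eqref{values}. Hence
\[
\Theta:=q\rho+y+\mu h-(\lceil s\rceil-s)\eta
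\]
is an integer. Since $\rho\geq0$ and $y\geq0$, we have
$\Theta\geq h-\eta>0$. By \eqref{cheap} and \eqref{rho}, it follows
that
\[
1\leq\Theta<(q+1)\ep+mh=\frac12+m\Bigl(\eta+\frac1r\Bigr).
\]
Together with \eqref{eta}, this gives $r<4m$. Then $0\leq\eta<1/r$ and
$\eta\in\frac1r\bbZ$, so $\eta=0$. Thus $a'=a$, and we may take
$I=q\cdot(4m)!$.
\end{proof}
\medskip

\noindent
When the mld is not close to a fixed rational number, $\deg\theta$ need
not be small, and an extra variable does not help. We work instead on a
compactification of $\wt X$ whose divisor at infinity may have a
negative coefficient. This is where condition (2) of
Theorem~\ref{dirichlet} is needed.

\begin{proof}[Proof of Theorem~\ref{acc}]
Put $a=A_{X,B}(v)\geq a_0$, and apply Lemma~\ref{cover} with $q=\ell$.
We must bound $r$. Let $s$ and $c$ be the functions attached to the
cone $\wt X$. On homogeneous valuations they agree with those attached
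to $X$. For $s$ this holds because $\wt R$ is integral over $R$, and
for $c$ it then follows from \eqref{split}.

\step{1}{Compactifications}
Let $e$ be the least positive degree in $\bbC(\wt X)$, and let
$Y:=\Proj\wt R[x]$ with $\deg x=e$. Then $H:=(x=0)$ is an ample
$\bbQ$-Cartier prime divisor, $Y\setminus H=\wt X$, and
$\ord_H=-v/e$. Every valuation $w$ satisfies
\[
w(H)=e\max\{0,-s(w)\}.
\]
Indeed, if $s(w)<0$ is computed by $f$, then $w$ has a centre on the
chart $(f\neq0)$, where $1/f$ is an equation of $(\deg f/e)H$.

For a rational number $k>0$, set
\[
\Delta_k:=\overline B+\Bigl(1-\frac1{2ke}\Bigr)H,
\qquad A_k:=A_{Y,\Delta_k},
\]
where $\overline B$ is the closure of $\wt B$. We have
$K_Y+\overline B+(1+a/e)H\sim_\bbQ0$, because
$A_{\wt X,\wt B}(H)=-a/e$. Hence $-(K_Y+\Delta_k)$ is $\bbQ$-linearly
equivalent to $\frac1e(a+\frac1{2k})H$, which is ample. By
\eqref{split},
\begin{equation}\label{Ak}
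A_k(w)\geq c(w)+\max\Bigl\{a\,s(w),\,-\frac{s(w)}{2k}\Bigr\},
\end{equation}
with equality for homogeneous $w$. Testing on a $\bbC^*$-equivariant
log resolution shows that $(Y,\Delta_k)$ is sub-klt. Formula \eqref{Ak}
also shows that homogenization does not increase $A_k$.

\step{2}{Good scales}
Put $\ep_1:=\min\{1/8,\,a_0/2,\,a_0\alpha_0/2\}$. Call a rational
number $k\geq1/2$ \emph{good} if there is an integral homogeneous
valuation $u$ of $\bbC(\wt X)$ with
\[
s(u)=-k,\qquad c(u)<\ep_1.
\]
The valuation $u=-rv$ shows that $k=r$ is good.

Let $k$ be good, and write $u=j\ord_F$ with $j\geq1$. Then
$A_k(F)\leq A_k(u)<1$. Let $V\to Y$ be a log resolution, equivariant
for the Galois group, on which $F$ appears. Let $\Delta_V$ be the
crepant pullback of $\Delta_k$. We claim that $(V,\Delta_V)$ satisfies
the hypotheses of Theorem~\ref{dirichlet}.

Only (2) needs proof. Suppose that a nonconstant function has poles
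only along the negative part of $\Delta_V$. It is regular along every
divisor of $\wt X$, so it belongs to $\wt R$. It is also regular along
all conjugates of $F$. These define homogeneous valuations, so the same
is true of one of its nonzero homogeneous components of positive
degree. The norm $f\in R$ of this component satisfies $u(f)\geq0$. But
\eqref{alpha} gives
\[
\frac{u(f)}{\deg f}<-k+\frac{\ep_1}{a_0\alpha_0}\leq0,
\]
a contradiction. This proves the claim.

\step{3}{Descent to a bounded scale}
Let $m_1:=m(n,\ep_1)$, and let $k$ be good. Let $\gamma$ act on
homogeneous elements by $\gamma^*f=e^{2\pi i\deg f}f$. It fixes
$\bbC(X)$, so it belongs to the Galois group. Apply
Theorem~\ref{dirichlet} to $(V,\Delta_V)$ and homogenize. We obtain
$1\leq\mu\leq m_1$ and a homogeneous valuation $w$ with
$A_k(w)<\ep_1$, such that $u':=w-\mu v$ is integral on $\bbC(\wt X)$.
By \eqref{Ak},
\[
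c(u')=c(w)<\ep_1,\qquad -\frac k4<s(w)<\frac12.
\]
Consequently $k':=\mu-s(w)$ is good, and $k'<m_1+k/4$. If $k>2m_1$,
then $k'<3k/4$. Starting from $k=r$ and iterating, we reach a good
$k\leq2m_1$.

\step{4}{The competing valuation}
Fix such a $k$, and put
\[
\ep_2:=\min\Bigl\{\frac1{4m_1},\frac1{2\ell}\Bigr\},\qquad
m_2:=m(n,\ep_2).
\]
Apply Theorem~\ref{dirichlet} to the Galois automorphism with
$\gamma^*\theta=e^{-2\pi i/r}\theta$, and homogenize. We obtain
$1\leq\mu\leq m_2$ and a homogeneous valuation $w$, integral on
$\bbC(X)$, with
\[
A_k(w)<\ep_2,\qquad w(\theta)\equiv-\frac\mu r\pmod\bbZ.
\]
By \eqref{Ak}, $s(w)>-2k\ep_2\geq-1$. Thus $w+v$ restricts to an
integral valuation of $\bbC(X)$ centred at $o$. Its log discrepancy is
$a+\rho$, where
\[
\rho:=c(w)+a\,s(w)\leq A_k(w)<\frac1{2\ell}.
\]
By minimality, $\rho\geq0$. By \eqref{residue}, the positive number
$\ell\rho+\mu/r$ is an integer, so $\mu/r>1/2$. Hence $r<2m_2$, and we
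may take $I=\ell\cdot(2m_2)!$.
\end{proof}

\noindent
The $\alpha$-invariant was used only in Step~2. In view of
Theorem~\ref{gap}, a positive answer to the following question would
give the ACC for all minimal cones.

\begin{qn}
For fixed $n$ and $\ell$, is every accumulation point of the mlds of
minimal cones rational?
\end{qn}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{model}]
Set $\Gamma:=\Delta+N$ and $M:=-(K_V+\Delta)$. Then $(V,\Gamma+M)$ is a
generalized klt pair over $U$, and $K_V+\Gamma+M=N$ is effective. For
small rational $t>0$, the divisor
\[
K_V+(1+t)(\Gamma+M)=(1+t)N-tK_V
\]
is big over $U$, by (2). These are the hypotheses of
\cite[Lemma~4.4(2)]{BZ}. That result provides an MMP for
$K_V+\Gamma+M$ over $U$ ending with a $\bbQ$-factorial model $W$, on
which the transform $N_W$ of $N$ is semiample over $U$.

The MMP contracts only components of $N$, and it preserves the relative
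sections of the divisible multiples of $N$. By (3), the canonical
section therefore generates $\cO_W(jN_W)$ for sufficiently divisible
$j$. This forces $N_W=0$. Hence $K_W+\Gamma_W+M_W=0$, and $-K_W$ is big
over $U$ by (2). Fact (ii) of Section~\ref{prelim} shows that $W$ is of
Fano type over $U$.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Amb06]{Amb} F. Ambro, \emph{The set of toric minimal log
discrepancies}, Cent. Eur. J. Math. 4 (2006), 358--370.

\bibitem[Bir19]{Bir19} C. Birkar, \emph{Anti-pluricanonical systems on
Fano varieties}, Ann. of Math. 190 (2019), 345--463.

\bibitem[Bir23]{Bir23} C. Birkar, \emph{Singularities on Fano
fibrations and beyond}, arXiv:2305.18770.

\bibitem[BCHM10]{BCHM} C. Birkar, P. Cascini, C. Hacon and
J. McKernan, \emph{Existence of minimal models for varieties of log
general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BZ16]{BZ} C. Birkar and D.-Q. Zhang, \emph{Effectivity of
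Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ.
Math. IH\'ES 123 (2016), 283--331.

\bibitem[BJ20]{BJ} H. Blum and M. Jonsson, \emph{Thresholds,
valuations, and K-stability}, Adv. Math. 365 (2020).

\bibitem[Bor97]{Bor} A. Borisov, \emph{Minimal discrepancies of toric
singularities}, Manuscripta Math. 92 (1997), 33--45.

\bibitem[CP26]{CP} J. Cao and M. P\u aun, \emph{Human variations on AI
mathematics}, arXiv preprint, November 2026.

\bibitem[Dem88]{Dem} M. Demazure, \emph{Anneaux gradu\'es normaux}, in
Introduction \`a la th\'eorie des singularit\'es II, Hermann, 1988,
35--68.

\bibitem[Fil20]{Fil} S. Filipazzi, \emph{On a generalized canonical
bundle formula and generalized adjunction}, Ann. Sc. Norm. Super. Pisa
Cl. Sci. 21 (2020), 1187--1221.

\bibitem[FO18]{FO} K. Fujita and Y. Odaka, \emph{On the K-stability of
Fano varieties and anticanonical divisors}, Tohoku Math. J. 70 (2018),
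511--521.

\bibitem[HMX14]{HMX} C. Hacon, J. McKernan and C. Xu, \emph{ACC for log
canonical thresholds}, Ann. of Math. 180 (2014), 523--571.

\bibitem[HW26]{HW} C. Hacon and P. Wang, \emph{Termination of the
K\"ahler MMP with scaling}, arXiv:2611.29683.

\bibitem[HLS19]{HLS} J. Han, J. Liu and V. V. Shokurov, \emph{ACC for
minimal log discrepancies of exceptional singularities},
arXiv:1903.04338.

\bibitem[Has26]{Has} K. Hashizume, \emph{Full termination of MMP for
klt pairs with big boundaries}, arXiv:2609.33679.

\bibitem[Jia21]{Jia} C. Jiang, \emph{A gap theorem for minimal log
discrepancies of noncanonical singularities in dimension three},
J. Algebraic Geom. 30 (2021), 759--800.

\bibitem[Lan26]{Lan} A. Landi, \emph{Minimal log discrepancies are
lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[Law91]{Law} J. Lawrence, \emph{Finite unions of closed
subgroups of the $n$-dimensional torus}, in Applied geometry and
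discrete mathematics, Amer. Math. Soc., 1991, 433--441.

\bibitem[Mor23]{Mor} J. Moraga, \emph{Minimal log discrepancies of
regularity one}, Int. Math. Res. Not. (2023).

\bibitem[NS22]{NS} Y. Nakamura and K. Shibata, \emph{Shokurov's index
conjecture for quotient singularities}, arXiv:2209.04845.

\bibitem[OAI26a]{OAI1} OpenAI, \emph{Log abundance in characteristic
zero}, preprint, September 2026.

\bibitem[OAI26b]{OAI2} OpenAI, \emph{Minimal models and Mori fibre
spaces for generalized log canonical $\bbQ$-pairs}, preprint, September
2026.

\bibitem[Sho04]{Sho} V. V. Shokurov, \emph{Letters of a bi-rationalist
V. Minimal log discrepancies and termination of log flips}, Proc.
Steklov Inst. Math. 246 (2004), 315--336.

\bibitem[XZ24]{XZ} C. Xu and Z. Zhuang, \emph{Boundedness of log Fano
cone singularities and discreteness of local volumes},
arXiv:2404.17134.

\end{thebibliography}

\end{document}
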